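\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Hc}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sgn}{sgn}

\title[Shape distribution for Neumann domains]{Shape distribution for Neumann domains of random band-limited functions on surfaces}
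\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The gradient flow of a Morse function cuts a closed surface into cells, known as Neumann domains. We prove that for random band-limited functions the joint empirical distribution of the area, perimeter and diameter of these cells converges, at high energy, to a deterministic law that does not depend on the surface. In particular the normalised area-to-perimeter ratio has a universal limit distribution, as the numerical experiments of Band, Egger and Taylor suggested, and we show that this distribution has a density. We also prove that, with overwhelming probability, every Neumann domain at frequency $T$ has diameter at most $T^{-1+\epsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Neumann domains}

Let $(\M,g)$ be a smooth closed connected Riemannian surface and $f:\M\to\R$ a Morse function. By a \emph{trajectory} we mean a non-constant solution of $\dot x=\nabla f(x)$. Each saddle of $f$ has four \emph{separatrices}: two \emph{ascending} trajectories, which tend to it as $t\to-\infty$, and two \emph{descending} ones, which tend to it as $t\to+\infty$. The points whose trajectory runs from a local minimum to a local maximum form an open set, and its connected components are the \emph{Neumann domains} of $f$. Topologists know them as the two-dimensional cells of the Morse--Smale complex.

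All the trajectories in a Neumann domain $D$ end at the same local maximum $q(D)$, the \emph{top} of $D$. We write $\deg D$ for the number of Neumann domains with this top, and $\Per D$ for the one-dimensional Hausdorff measure of $\partial D$.

The boundary of $D$ is made of trajectories, so the normal derivative of $f$ vanishes along it. A Laplace eigenfunction therefore restricts to a Neumann eigenfunction of $D$, just as it restricts to a Dirichlet eigenfunction of a nodal domain. For this reason Zelditch \cite{Ze} and McDonald--Fulling \cite{MF} proposed the partition as a companion to the nodal one. Its topology was described by Band and Fajman \cite{BF}. The \emph{number} of Neumann domains is tied to the number of critical points. For random functions it is accessible to the Kac--Rice formula \cite{LH,CMW}; for recent deterministic results see \cite{GY,Ki}.

Much less is known about their \emph{geometry}. Band, Egger and Taylor \cite{BET}, adapting a statistic of nodal domains from \cite{EGJS}, attached to a Neumann domain of an eigenfunction of frequency $T$ the ratio
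\begin{equation}\label{eq:rho}
\rho(D)=T\cdot\frac{\Area D}{\Per D}.
\end{equation}
They computed its distribution numerically for random toral eigenfunctions and found it practically independent of $T$. This raised the problem, discussed also in the survey \cite{ABBE}, of proving that a limit distribution exists and is universal. We solve this problem here. To our knowledge no limit law was previously proved for any geometric statistic of the Neumann domains of random waves.

\subsection{Random band-limited functions}

Let $\varphi_j$ be an orthonormal basis of real eigenfunctions on $\M$, with $\Delta\varphi_j+t_j^2\varphi_j=0$. For $\alpha\in[0,1)$ the random band-limited function is
\begin{equation}\label{eq:band}
f_T=\Big(\frac{\Area\M}{d_T}\Big)^{1/2}\sum_{\alpha T<t_j\le T}c_j\varphi_j,
\end{equation}
where the $c_j$ are independent standard Gaussians and $d_T$ is the number of terms. For $\alpha=1$ one sums over $T-\eta(T)<t_j\le T$, where $\eta(T)\to\infty$ and $\eta(T)=o(T)$.

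We use only the scaling limit of these functions. Let $\sigma_\alpha$ be the uniform probability measure on the annulus $\{\alpha\le|\xi|\le1\}\subset\R^2$, or on the unit circle if $\alpha=1$. Let $\g_\alpha$ be the centred stationary Gaussian field on $\R^2$ with covariance
\[
B_\alpha(u)=\int e^{i\xi\cdot u}\,d\sigma_\alpha(\xi).
\]
The field $\g_1$ is Berry's random wave. For $x\in\M$ identify $T_x\M$ isometrically with $\R^2$ and put $f_{x,T}(u)=f_T(\exp_x(u/T))$.

\begin{defn}
A family $f_T$ of smooth centred Gaussian fields on $\M$, indexed by an unbounded set of $T>0$, is an \emph{ensemble of type $\alpha$} if for all $R>0$ and all multi-indices $i,j$,
\begin{equation}\label{eq:scaling}
\sup_{x\in\M}\ \sup_{|u|,|v|\le R}\Big|\partial_u^i\partial_v^j\Big(\E[f_{x,T}(u)f_{x,T}(v)]-B_\alpha(u-v)\Big)\Big|\xrightarrow[T\to\infty]{}0.
\end{equation}
\end{defn}

By the local Weyl law, \eqref{eq:band} is an ensemble of type $\alpha$ on every $\M$; see \cite{Ho}, \cite[\S2.1]{SW} and \cite[\S2.1]{EW}. The random spherical harmonics of degree $T$ form an ensemble of type $1$. For toral eigenfunctions see \S\ref{s:arw}.

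\subsection{Shape distribution and statement of the principal result}

For large $T$ the function $f_T$ is a.s.\ Morse (Lemma \ref{l:KR}). To each of its Neumann domains we attach the \emph{mark}
\[
m_T(D)=\big(T^2\Area D,\ T\Per D,\ T\diam D,\ \deg D\big)\in\X:=[0,\infty)^3\times\Z_{>0}.
\]
The first two coordinates on $\X$ are denoted $a$ and $p$, so that $\rho=a/p$. With $\N(f_T)$ the number of Neumann domains, let
\[
\mu_{f_T}=\frac1{\N(f_T)}\sum_D\delta_{m_T(D)},\qquad \Psi_{f_T}(r)=\mu_{f_T}\{a\le rp\},
\]
and set
\begin{equation}\label{eq:n}
n_\alpha=\frac{1+\alpha^2+\alpha^4}{3\sqrt3\,\pi\,(1+\alpha^2)}.
\end{equation}

\begin{theorem}\label{t:main}
For each $\alpha\in[0,1]$ there is a probability measure $\mu_\alpha$ on $\X$ such that the following holds for every surface $\M$ and every ensemble of type $\alpha$ on it, as $T\to\infty$.
\begin{enumerate}
\item The ratio $\N(f_T)/(T^2\Area\M)$ converges in mean to $n_\alpha$. For every bounded continuous $\Phi:\X\to\R$,
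\[
\int\Phi\,d\mu_{f_T}\to\int\Phi\,d\mu_\alpha\quad\text{in probability}.
\]
The mean area is conserved: $\int a\,d\mu_\alpha=1/n_\alpha$.
\item The function $\Psi_\alpha(r)=\mu_\alpha\{a\le rp\}$ is the distribution function of an absolutely continuous law on $(0,\infty)$. It is strictly increasing on $[0,\pi/2]$, and
\[
\sup_{r\ge0}|\Psi_{f_T}(r)-\Psi_\alpha(r)|\to0\quad\text{in probability}.
\]
\end{enumerate}
\end{theorem}

Our second theorem concerns all the Neumann domains at once.

\begin{theorem}\label{t:diam}
For every ensemble of type $\alpha$, all $\epsilon,K>0$ and all sufficiently large $T$,
\[
\Pb\Big(\max_D\diam D>T^{-1+\epsilon}\Big)\le T^{-K}.
\]
\end{theorem}

\subsubsection{On the principal result}

The closest earlier results concern nodal sets. Nazarov and Sodin \cite{NS09,NS16} proved the law of large numbers for the number of nodal components. Sarnak and Wigman \cite{SW} obtained universal laws for their topology and nesting, Beliaev and Wigman \cite{BW} for the volumes of nodal domains, and Eswarathasan and Wigman \cite{EW} for the number of tangencies of a component to a vector field.

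In all these works the curves are zero sets of a Gaussian field. One can then bound the number of long curves by the Kac--Rice formula and exclude degenerate curves by Bulinskaya's lemma. A separatrix is not the zero set of any local expression in $f$, so both steps need a replacement.

\subsection{Application to arithmetic random waves}\label{s:arw}

The experiments of \cite{BET} concern Gaussian eigenfunctions on the flat torus $\R^2/\Z^2$, with $T=2\pi\sqrt n$. Their spectral measure, after scaling, is uniform on the lattice points of the circle of radius $\sqrt n$, projected to the unit circle. Along a density one sequence of sums of two squares these points equidistribute \cite{EH}. Along any such sequence \eqref{eq:scaling} holds with $\alpha=1$, so $\rho$ has the limit distribution $\Psi_1$, the same as on the sphere. The limiting mean of $T^2\Area D$ is $2\sqrt3\,\pi$.

It is observed in \cite{BET} that if the eigenfunction restricts to the \emph{first} non-constant Neumann eigenfunction of $D$, then the Szeg\H{o}--Weinberger and isoperimetric inequalities force $\rho(D)\le j'_{1,1}/2\approx0.92$. Since $\Psi_1(j'_{1,1}/2)<1$ by Theorem \ref{t:main}(2), this bound fails for a positive limiting proportion of the domains, as was seen numerically there.

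\section{Outline of the proofs and discussion}

\subsection{Outline of the proofs}

We pass from the plane to small geodesic balls and then to $\M$, following Nazarov and Sodin \cite{NS16}. The two ideas that let this scheme handle our statistics come from \cite{EW}. First, a feature of a component that is not a topological invariant still survives the scaling limit, provided it is governed by a transversality condition that holds almost surely. Second, a first moment bound for distinguished points on the components prevents loss of mass. In \cite{EW} these points are the tangencies $f=Vf=0$, and the condition is that $\{f=0\}$ and $\{Vf=0\}$ cross transversally. Here the points are the saddles, and the condition is that no trajectory joins two saddles.

Three further steps are needed.

\emph{Trajectories are short.} The integral of $|\nabla f|$ along a trajectory is an increment of $f$. A long trajectory therefore contains a stretch on which the gradient is very small. This observation was used by Nazarov, Sodin and Volberg \cite{NSV} for the gradient flow associated with the Gaussian entire function. We show that such a stretch is superpolynomially unlikely, by a moment estimate that needs no decay of correlations.

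\emph{There are no saddle connections.} The usual way to break a connection is to add a bump function, but $\g_1$ solves the Helmholtz equation and admits no localised perturbation. We view the Melnikov integral of the connection as a double layer. If it annihilated all plane waves, its potential would vanish off the connection, contradicting the jump relation. This is the duality behind the Lax--Malgrange approximation theorem, which is used in \cite{EW} to construct barriers.

\emph{The limit law has a density.} The first variation of $\rho$ contains a dipole at each saddle on the boundary of the domain. The same potential argument shows that this dipole cannot be cancelled.

\subsection{Discussion: further questions}

We do not know an explicit formula for $\Psi_\alpha$, nor whether the support of the law $\Psi_1$ is bounded. It would also be interesting to obtain a limit law for the position of $T^2$ in the Neumann spectrum of $D$. Neumann domains may have cusps, and we have not studied the continuity of their spectra.

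\subsection{Counting version of Theorem \ref{t:main}}

For a function $\Phi$ on $\X$ put $\N(f_T,\Phi)=\sum_D\Phi(m_T(D))$. The measure $\nu_\alpha$ below is defined in \eqref{eq:nu}, and $\mu_\alpha=\nu_\alpha/n_\alpha$.

\begin{theorem}\label{t:count}
Let $f_T$ be an ensemble of type $\alpha$. If $\Phi:\X\to[0,1]$ is Borel and continuous at $\nu_\alpha$-almost every point, then
\[
\E\left|\frac{\N(f_T,\Phi)}{T^2\Area\M}-\int\Phi\,d\nu_\alpha\right|\xrightarrow[T\to\infty]{}0.
\]
\end{theorem}

The sums in question are measurable. Indeed, ``$x$ and $y$ lie in the same Neumann domain of $f$'' is an open condition on $(f,x,y)$, so the domain containing a given point, and hence its mark, is a Borel function of $f$.

\section{Neumann domains of Euclidean random fields}

\subsection{The scale invariant model}

We give $C^\infty(\R^2)$ the topology of locally uniform convergence of all derivatives, which is separable and metrizable. The Cameron--Martin space $\Hc_\alpha$ of $\g_\alpha$ consists of the real functions $\int e^{i\xi\cdot u}c(\xi)\,d\sigma_\alpha(\xi)$ with $c\in L^2(\sigma_\alpha)$. The support of the law of $\g_\alpha$ is the closure of $\Hc_\alpha$ \cite[Theorem 3.6.1]{Bo}. Since the support of $\sigma_\alpha$ contains the unit circle, this closure contains every finite sum of real plane waves with unit wave vectors.

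We write $\partial_h$ for the derivative of a functional in the direction $h$.

\begin{lemma}\label{l:slice}
Let $\U\subset C^\infty(\R^2)$ be open, $\Lambda:\U\to\R$ continuous and $h\in\Hc_\alpha$. Suppose that $\partial_h\Lambda$ exists, is continuous and does not vanish on $\U$. Then $\Pb(\g_\alpha\in\U,\ \Lambda(\g_\alpha)\in N)=0$ for every Borel set $N\subset\R$ of measure zero.
\end{lemma}

\begin{proof}
Write $\g_\alpha=\zeta h+\g'$, with $\zeta$ a non-degenerate Gaussian variable independent of $\g'$. Given $\g'$, the function $t\mapsto\Lambda(th+\g')$ is $C^1$ with non-zero derivative on an open subset of $\R$. The preimage of $N$ under it has measure zero.
\end{proof}

The next lemma will supply the directions $h$.

\begin{lemma}\label{l:pot}
Let $\m$ be a finite $\R^2$-valued Borel measure supported in a compact set $K\subset\R^2$, and let $O$ be the unbounded component of $\R^2\setminus K$. Suppose that one of the following holds at some point $z$.
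\begin{enumerate}
\item $\m(\{z\})\ne0$, and $O$ contains an open circular sector with vertex $z$.
\item Near $z$ the set $K$ is a smooth arc through $z$ with $O$ on both sides, and $\m=w\,n\,d\ell$. Here $n$ is the unit normal, $d\ell$ is arc length, and $w$ is smooth with $w(z)\neq0$.
\end{enumerate}
Then $\int\nabla h\cdot d\m\ne0$ for some $h\in\Hc_\alpha$.
\end{lemma}

\begin{proof}
Suppose that the functional $\omega(h)=\int\nabla h\cdot d\m$ vanishes on $\Hc_\alpha$. Then the continuous function $\xi\mapsto\omega(e^{i\xi\cdot y})$ vanishes $\sigma_\alpha$-a.e., hence on the unit circle. Taking its Fourier coefficients there, we see that $\omega$ annihilates $J_j(|y|)e^{ij\arg y}$ for all $j\in\Z$. Consider the potential
\[
u(x)=\int\nabla_yY_0(|x-y|)\cdot d\m(y),\qquad x\notin K,
\]
where $Y_0$ is the Bessel function of the second kind. For large $|x|$, Graf's addition theorem expands $y\mapsto Y_0(|x-y|)$ in the functions above, and the series converges in $C^1$ near $K$. So $u$ vanishes near infinity. As $u$ is real analytic off $K$, it vanishes on $O$.

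On bounded sets,
\[
\nabla_yY_0(|x-y|)=\frac2\pi\frac{y-x}{|y-x|^2}+O(1).
\]
In case (1), let $e$ be a unit vector pointing into the interior of the sector. For small $t>0$ the distance from $z+te$ to $K$ is at least $ct$. Dominated convergence gives
\[
0=\lim_{t\downarrow0}t\,u(z+te)=-\tfrac2\pi\,e\cdot\m(\{z\}).
\]
This holds for an open set of $e$, so $\m(\{z\})=0$, a contradiction.

In case (2), $u$ is near $z$ a double layer potential with density $w$ plus a continuous function. By the jump relation its two one-sided limits at $z$ differ by $\pm4w(z)\ne0$. This contradicts $u|_O=0$.
\end{proof}

Applying case (1) to a finite set $K$, we obtain:
\begin{equation}\label{eq:nondeg}
\big(\nabla\g_\alpha(y_1),\dots,\nabla\g_\alpha(y_k)\big)\text{ is non-degenerate for distinct }y_1,\dots,y_k.
\end{equation}

\subsection{The Kac--Rice count of saddles}

The following computation goes back to \cite{LH}.

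\begin{lemma}\label{l:KR}
The field $\g_\alpha$ is a.s.\ Morse, and has on average $n_\alpha/2$ saddles per unit area. If $f_T$ is an ensemble of type $\alpha$, then $f_T$ is a.s.\ Morse for large $T$, and its number $S(f_T)$ of saddles satisfies
\[
\E S(f_T)=(n_\alpha/2+o(1))\,T^2\Area\M.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:nondeg} and \eqref{eq:scaling}, the gradient at every point is a non-degenerate Gaussian vector. So the field $F$ in question is a.s.\ Morse, and the density of its saddles is
\[
p_{\nabla F}(0)\,\E\big[(-\det\Hess F)_+\,\big|\,\nabla F=0\big],
\]
where $p_{\nabla F}$ is the probability density of the gradient \cite[Proposition 6.5, Theorems 6.2 and 6.4]{AW}. By \eqref{eq:scaling} this density for $f_T$, divided by $T^2$, converges uniformly on $\M$ to the one for $\g_\alpha$.

For $F=\g_\alpha$ let
\[
b_2=\int|\xi|^2d\sigma_\alpha=\frac{1+\alpha^2}2,\qquad b_4=\int|\xi|^4d\sigma_\alpha=\frac{1+\alpha^2+\alpha^4}3.
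\]
Then $p_{\nabla F}(0)=1/(\pi b_2)$, and the Hessian is independent of the gradient. The variables $F_{11}+F_{22}$, $F_{11}-F_{22}$ and $2F_{12}$ are independent, with variances $b_4$, $b_4/2$ and $b_4/2$. Hence $-\det\Hess F$ has the law of $\frac{b_4}4(\mathcal E-\zeta^2)$, with $\mathcal E$ standard exponential and $\zeta$ an independent standard Gaussian. Since $\E(\mathcal E-\zeta^2)_+=\E e^{-\zeta^2}=1/\sqrt3$, the density is $b_4/(4\sqrt3\pi b_2)=n_\alpha/2$.
\end{proof}

\subsection{Shape distribution in the plane}

\begin{defn}
A function $f\in C^\infty(\R^2)$ is \emph{tame} if
\begin{itemize}
\item[(T1)] its critical points are non-degenerate;
\item[(T2)] the union of the trajectories meeting any bounded set is bounded;
\item[(T3)] no trajectory joins two saddles.
\end{itemize}
\end{defn}

Under (T1) and (T2) every trajectory tends to a critical point in both time directions, because its limit sets are connected sets of critical points. We define Neumann domains as on $\M$, and their marks $m(D)$ with $T=1$. The \emph{basin} $W(q)$ of a local maximum $q$ is the set of points that flow to $q$. Put
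\[
\N(f,\Phi,R)=\sum_{D:\ \overline{W(q(D))}\subset B(R)}\Phi(m(D)),
\]
where $B(R)$ is the open disc of radius $R$ about the origin. With $Q=[0,1)^2$, define a measure on $\X$ by
\begin{equation}\label{eq:nu}
\nu_\alpha(A)=\E\,\#\{\text{Neumann domains $D$ of $\g_\alpha$}:\ q(D)\in Q,\ m(D)\in A\}.
\end{equation}

\begin{theorem}\label{t:euclid}
Let $\alpha\in[0,1]$.
\begin{enumerate}
\item The field $\g_\alpha$ is a.s.\ tame.
\item We have $\nu_\alpha(\X)=n_\alpha$ and $\int a\,d\nu_\alpha=1$.
\item For every Borel $\Phi:\X\to[0,1]$, the ratio $\N(\g_\alpha,\Phi,R)/(\pi R^2)$ converges in mean to $\int\Phi\,d\nu_\alpha$ as $R\to\infty$.
\item The image of $\nu_\alpha$ under $a/p$ is an absolutely continuous measure on $(0,\infty)$, whose support contains $(0,\pi/2]$.
\end{enumerate}
\end{theorem}

\section{Facts about gradient flows}

Everything in this section is deterministic.

\subsection{Counting domains by separatrices}\label{s:circle}

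Let $f$ be a Morse function on $\M$, or a function on $\R^2$ satisfying (T1) and (T2). Let $q$ be a local maximum and $C$ a small circle around it. Every trajectory in $W(q)$ crosses $C$ exactly once, transversally, so the flow identifies $W(q)\setminus\{q\}$ with $C\times\R$.

Let $Z\subset C$ be the set of points lying on ascending separatrices. It is finite; in the plane this is because $W(q)$ is bounded and the critical points are isolated. The Neumann domains with top $q$ are exactly the sets swept out by the components of $C\setminus Z$ under the flow.

If $Z$ is empty, then all of $C$ flows back to local minima, and by connectedness to a single one, $q_-$. Then $W(q)\cup\{q_-\}$ is open and compact. This is impossible in $\R^2$, and on $\M$ it means that $f$ has only one Neumann domain. We have proved the following.

\begin{lemma}\label{l:deg}
In the plane, the number of Neumann domains with top $q$ is positive and equals the number of separatrices ending at $q$. On $\M$ we have $\N(f)\le2S(f)+1$.
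\end{lemma}

\subsection{Continuation of separatrices}\label{s:cont}

We recall the stable manifold theorem with parameters, in the form given by the implicit function theorem in spaces of exponentially decaying functions (see \cite[Chapter 2]{PdM} for background).

Let $\gamma$ be an ascending separatrix of a non-degenerate saddle $s$ of $f\in C^\infty(\R^2)$. Let $\Sigma$ be a short segment through $\gamma(0)$, orthogonal to $\gamma$. Take $I=(-\infty,0]$; if $\gamma$ ends at a non-degenerate local maximum $q$, we may also take $I=\R$. Every vector field $X$ close to $\nabla f$ has a trajectory $\gamma_X:I\to\R^2$ with $\gamma_X(0)\in\Sigma$, the \emph{continuation} of $\gamma$. It tends to the zero of $X$ near $s$ as $t\to-\infty$ and, if $I=\R$, to the zero near $q$ as $t\to+\infty$. The following hold, with constants locally uniform in $X$.

\begin{itemize}
\item[(C1)] $\gamma_X$ depends continuously on $X$, uniformly on $I$, and $|\gamma_X'(t)|\le Ce^{-c|t|}$.
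\item[(C2)] For a smooth vector field $Y$, the variation $y=\partial_\epsilon\gamma_{X+\epsilon Y}|_{\epsilon=0}$ exists, depends continuously on $X$ and is bounded, and $|y'(t)|\le C_Ye^{-c|t|}$. At an infinite end of $I$, where $\gamma_X$ tends to a zero $z$ of $X$, it tends to $-DX(z)^{-1}Y(z)$.
\item[(C3)] $y(t)=\int_IG(t,t')\,Y(\gamma_X(t'))\,dt'$, where $G$ does not depend on $Y$ and
\[
\sup_t\int_I|G(t,t')|\,dt'<\infty.
\]
\end{itemize}

To see (C3), note that $y$ is the bounded solution of
\begin{equation}\label{eq:var}
y'=DX(\gamma_X)\,y+Y(\gamma_X)
\end{equation}
with $y(0)$ tangent to $\Sigma$. The homogeneous equation has an exponential dichotomy on $(-\infty,0]$ \cite{Co}. Its bounded solutions there are the multiples of $\gamma_X'$, which is transversal to $\Sigma$ at $t=0$. If $I=\R$, it is exponentially stable on $[0,\infty)$. Variation of constants now gives (C3).

Reversing time gives the same statements for descending separatrices.

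\subsection{Stability of Neumann domains}

\begin{prop}\label{p:stab}
Let $f$ be tame, and let $D_1,\dots,D_k$ be its Neumann domains with a given top $q$.
\begin{enumerate}
\item The boundary of $D_i$ is the union of two broken lines from a local minimum to $q$. Each consists of a descending and an ascending separatrix of one saddle, with their endpoints. The two saddles may coincide.
\item Suppose that $f_n\to f$ and that the metrics $g_n$ tend to the Euclidean metric, locally uniformly with all derivatives. For large $n$ the flow of $X_n=\nabla_{g_n}f_n$ has exactly $k$ Neumann domains $D_{i,n}$ whose top is the local maximum $q_n$ near $q$. Their boundaries consist of the continuations of the separatrices in $\partial D_i$. Moreover $\overline{D_{i,n}}\to\overline{D_i}$ in the Hausdorff metric, and the mark of $D_{i,n}$ with respect to $g_n$ tends to $m(D_i)$.
\end{enumerate}
\end{prop}

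\begin{proof}
Take $C$ and $Z=\{z_1,\dots,z_k\}$ as in \S\ref{s:circle}, with $z_i$ on an ascending separatrix of the saddle $s_i$. By (T2) and (T3), both descending separatrices of $s_i$ come from local minima. For large $n$ the field $X_n$ is transversal to $C$, and every trajectory crossing $C$ tends to $q_n$. The continuation of the separatrix through $z_i$ meets $C$ at a point $z_{i,n}\to z_i$.

Let $w_n\in C$ converge to $w$, and let $\Gamma_n$ be the closure of the $X_n$-trajectory through $w_n$. After passing to a subsequence we are in one of three cases.

(a) $w\notin Z$. The backward trajectory of $w$ enters a small disc around a local minimum, in which the backward flows of $\nabla f$ and $X_n$ contract uniformly. So $\Gamma_n$ starts at a local minimum for large $n$, and converges to the closure of the trajectory through $w$.

(b) $w_n=z_{i,n}$. Then $\Gamma_n$ converges to the closure of the separatrix through $z_i$, by (C1).

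(c) $w=z_i$, and $w_n\ne z_{i,n}$ stays on one side of $z_{i,n}$. Followed backwards, $\Gamma_n$ enters a fixed small neighbourhood of $s_i$ close to the ascending separatrix, but not on it. The local picture of a saddle is uniform under small perturbations, so $\Gamma_n$ leaves this neighbourhood close to the descending separatrix on the same side. From there we argue as in (a). Thus $\Gamma_n$ starts at a local minimum for large $n$, and converges to the broken line formed by these two separatrices.

Taking $X_n=\nabla f$ for all $n$, and letting $w_n$ range over a component of $C\setminus Z$, we obtain (1).

In general, the three cases and the compactness of $C$ show that for large $n$ the $z_{i,n}$ are the only points of $C$ that do not come from a local minimum. So there are exactly $k$ domains with top $q_n$, swept out by the arcs between these points. The continuations of the descending separatrices of $s_i$ still come from local minima. Hence the proof of (1) applies to $X_n$ and describes $\partial D_{i,n}$.

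The three cases also show that every limit point of the sets $\overline{D_{i,n}}$ lies in $\overline{D_i}$, and that these sets stay bounded. Conversely, each point of $D_i$ belongs to $D_{i,n}$ for large $n$. This gives the Hausdorff convergence, and with it the convergence of the diameters. The indicator functions converge off the null set $\partial D_i$, so the areas converge. The lengths of the separatrices converge by (C1) and dominated convergence, and so do the perimeters.
\end{proof}

In particular each Neumann domain of a tame $f$ has a continuation for all functions in a neighbourhood of $f$ in $C^\infty(\R^2)$, and its mark is continuous there.

\subsection{First variations}

We write $v\wedge v'$ for the determinant of two plane vectors.

Suppose that a trajectory $\gamma$ of $f$ runs from a non-degenerate saddle $s$ to a non-degenerate saddle $s'$. For $\tilde f$ near $f$, continue $\gamma$ once as an ascending separatrix of $s$ and once as a descending separatrix of $s'$. Let $\Lambda(\tilde f)$ be the signed distance between the points where the two continuations meet $\Sigma$.

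If $\Sigma$ is short enough, a trajectory of $\tilde f$ meets it at most once. Indeed, $\tilde f$ increases across a flow box around $\gamma(0)$ by more than its oscillation on $\Sigma$. So the two continuations are the same trajectory if and only if $\Lambda(\tilde f)=0$. The next lemma is Melnikov's formula; see \cite[\S4.5]{GH}.

\begin{lemma}\label{l:mel}
For every smooth $h$, the derivative $\partial_h\Lambda$ is continuous near $f$, and
\[
\partial_h\Lambda(f)=\pm\frac1{|\gamma'(0)|}\int_\R w(t)\,\gamma'(t)\wedge\nabla h(\gamma(t))\,dt,
\]
where $w(t)=\exp\big(-\int_0^t\Delta f(\gamma)\big)$. The function $w|\gamma'|$ decays exponentially at both ends.
\end{lemma}

\begin{proof}
Continuity follows from (C2). Let $\lambda_-<0<\lambda_+$ be the eigenvalues of $\Hess f(s)$. As $t\to-\infty$ we have $|\gamma'|\asymp e^{\lambda_+t}$ and $w\asymp e^{-(\lambda_++\lambda_-)t}$, so $w|\gamma'|\asymp e^{|\lambda_-|t}$. The other end is similar.

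For the variation $y$ of either continuation, \eqref{eq:var} with $Y=\nabla h$ gives
\[
(w\,\gamma'\wedge y)'=w\,\gamma'\wedge\nabla h.
\]
Integrate over $(-\infty,0]$ for the first continuation and over $[0,\infty)$ for the second, and add. The terms at infinity vanish because $y$ is bounded.
\end{proof}

\begin{lemma}\label{l:ratio}
Let $D$ be a Neumann domain of a tame function $f$. For $\tilde f$ near $f$, let $\rho(\tilde f)$ be the area-to-perimeter ratio of the continuation of $D$. For every smooth $h$, the derivative $\partial_h\rho$ exists and is continuous near $f$. Moreover
\[
\partial_h\rho(f)=\int\nabla h\cdot d\m,
\]
where $\m$ is a finite $\R^2$-valued measure on $\partial D$, independent of $h$, with a non-zero atom at every saddle in $\partial D$.
\end{lemma}

\begin{proof}
Call a functional of $h$ \emph{diffuse} if it has the form $\int\nabla h\cdot d\m_0$, with $\m_0$ a finite measure on $\partial D$ without atoms. Let $\gamma$ be a separatrix in $\partial D$, and $y$ its variation for $Y=\nabla h$. By (C3) and Fubini's theorem,
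\begin{equation}\label{eq:diffuse}
h\mapsto\int_\R v(t)\cdot y(t)\,dt\quad\text{is diffuse for every }v\in L^1(\R,\R^2).
\end{equation}

\emph{Area.} The two broken lines of Proposition \ref{p:stab}(1) form a closed rectifiable curve. It is a uniform limit of Jordan curves, each formed by two trajectories in $D$, whose interiors exhaust $D$. Suitably oriented, it therefore has winding number $1$ on $D$ and $0$ off $\overline D$. So the area $A$ equals $\frac12\oint x\wedge dx$, and the same holds for the continuations of $D$. By (C1) and (C2) we may differentiate under the integral sign. After an integration by parts, $\partial_hA$ is the sum of four terms $\pm\int y\wedge\gamma'\,dt$. It is continuous near $f$, and diffuse by \eqref{eq:diffuse}.

\emph{Perimeter.} Let $\tau=\gamma'/|\gamma'|$. By (C2) the length of $\gamma$ has derivative $\int\tau\cdot y'\,dt$, and this is continuous near $f$.

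We claim that $\tau'\in L^1$. Near either end, let $\theta$ be the angle of $\tau$ in an eigenbasis of the Hessian at the limiting critical point. From $\gamma''=\Hess f(\gamma)\gamma'$ we get
\[
\theta'=b\sin2\theta+O(e^{-c|t|})
\]
for a constant $b$. The function $V(\theta)=\int_0^\theta\sgn(b\sin2u)\,du$ is bounded and Lipschitz, and
\[
(V\circ\theta)'\ge|b\sin2\theta|-Ce^{-c|t|}\quad\text{a.e.}
\]
Hence $b\sin2\theta$ is integrable, and so is $\theta'$. This proves the claim.

We may therefore integrate by parts:
\[
\int\tau\cdot y'\,dt=\big[\tau\cdot y\big]_{-\infty}^{+\infty}-\int\tau'\cdot y\,dt.
\]
The last integral is diffuse by \eqref{eq:diffuse}. By (C2) the boundary terms are atoms at the two ends of $\gamma$. The term at the saddle $s$ is $e_\gamma\cdot\Hess f(s)^{-1}\nabla h(s)$, where $e_\gamma$ is the unit tangent of $\gamma$ at $s$, pointing away from $s$.

Let $P$ be the perimeter. Since $\partial_h\rho=\partial_hA/P-A\,\partial_hP/P^2$, we obtain the required representation, with
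\[
\m(\{s\})=-\frac A{P^2}\,\Hess f(s)^{-1}\sum_\gamma e_\gamma.
\]
The sum runs over the separatrices of $s$ contained in $\partial D$.

These include at least one ascending and one descending separatrix, so the sum can vanish only if all four occur. In that case both ascending separatrices end at $q(D)$ and form a Jordan curve in $\{f\ge f(s)\}$. The two descending ones leave $s$ on opposite sides of this curve and remain in $\{f<f(s)\}$. Yet they have the same local minimum as their other endpoint, which is impossible. Hence $\m(\{s\})\ne0$.
\end{proof}

\section{Proof of Theorem \ref{t:euclid}}

\subsection{Absence of long trajectories}

We treat the plane and the surface together.

\begin{prop}\label{p:long}
Let $F$ be either $\g_\alpha$ on $\R^2$, or a member $f_T$ of an ensemble of type $\alpha$ on $(\M,T^2g)$. For every $K$ there is $C_K$ such that, for all points $x$, all $L\ge1$ and, in the second case, all $T\ge T_0(K)$,
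\[
\Pb\big(\text{some trajectory meets both $B(x,L)$ and the complement of $B(x,2L)$}\big)\le C_KL^{-K}.
\]
\end{prop}

\begin{proof}
Fix an integer $k\ge2K+4$. Constants may depend on $k$, and $L$ may be assumed large. We use two facts, both uniform in the point $y$ and in $T\ge T_0$.

First, all moments of $\|F\|_{C^2(B(y,3))}$ are bounded. This follows from \eqref{eq:scaling}, the Sobolev embedding and the equivalence of Gaussian moments.

Second, if $y_1,\dots,y_k\in\overline B(y,2)$ are at mutual distances at least $1/(2k)$, then
\begin{equation}\label{eq:small}
\Pb\big(|\nabla F(y_i)|\le\epsilon\text{ for all }i\big)\le C\epsilon^{2k}\qquad(\epsilon>0).
\end{equation}
Indeed, by \eqref{eq:nondeg}, compactness and \eqref{eq:scaling}, the covariance determinant of these $k$ gradients is bounded below.

Cover $\overline B(x,2L)$ by $O(L^2)$ unit balls $B(y,1)$, $y\in\mathcal Y$. Outside an event of probability $O(L^{-K})$,
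\begin{equation}\label{eq:sup}
\|F\|_{C^2(B(y,3))}\le L^{1/4}\quad\text{for all }y\in\mathcal Y.
\end{equation}
Assume \eqref{eq:sup}, and suppose that a trajectory as in the statement exists. It contains an arc in $\overline B(x,2L)$ joining the circles of radii $L$ and $2L$ about $x$. Along this arc, $\int|\nabla F|\,d\ell$ is an increment of $F$, so it is at most $2L^{1/4}$.

The arc contains $\lfloor L/3\rfloor\ge L/4$ non-overlapping subarcs, each with endpoints at distance at least $3$. On one of them
\[
\int|\nabla F|\,d\ell\le\delta:=8L^{-3/4}.
\]
This subarc starts in some $B(y,1)$ with $y\in\mathcal Y$, and ends outside $B(y,2)$. If $\kappa(r)$ denotes the minimum of $|\nabla F|$ on the circle of radius $r$ about $y$, it follows that $\int_1^2\kappa(r)\,dr\le\delta$. In particular $\kappa\le4k\delta$ outside a subset of $[1,2]$ of measure at most $1/(4k)$.

For $1\le i\le k$ let $A_i$ be the annulus about $y$ with radii $1+\frac{i-1}k$ and $1+\frac{i-1}k+\frac1{2k}$. Put $\epsilon=(4k+1)\delta$. A set of radii of measure at least $1/(4k)$ in $A_i$ satisfies $\kappa\le4k\delta$. By \eqref{eq:sup}, each of the corresponding circles contains an arc of length $\delta L^{-1/4}$ on which $|\nabla F|\le\epsilon$. Hence
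\[
\Pi_y:=\prod_{i=1}^k\Area\big(A_i\cap\{|\nabla F|\le\epsilon\}\big)\ge\Big(\frac{\delta L^{-1/4}}{4k}\Big)^k=\Big(\frac2{kL}\Big)^k.
\]
On the other hand the annuli are $1/(2k)$-separated. So for each fixed $y$, Fubini's theorem and \eqref{eq:small} give
\[
\E\Pi_y\le C\epsilon^{2k}\le C'L^{-3k/2}.
\]
By Markov's inequality and a union bound over $\mathcal Y$, the lower bound on $\Pi_y$ holds for some $y$ with probability $O(L^{2-k/2})=O(L^{-K})$.
\end{proof}

\subsection{Proof of Theorem \ref{t:euclid}(1): tameness}

\begin{proof}
Property (T1) is part of Lemma \ref{l:KR}. Property (T2) follows from Proposition \ref{p:long} with $x=0$ and $L=1,2,\dots$, by the Borel--Cantelli lemma.

For (T3), label a separatrix by its saddle and its unit tangent there, that is, by a point of $\R^2\times S^1$. Let $\mathcal Z\subset C^\infty(\R^2)\times(\R^2\times S^1)^2$ be the set of triples formed by a function, an ascending separatrix and a descending separatrix of non-degenerate saddles, such that the two separatrices are the same trajectory.

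Fix a point of $\mathcal Z$, with function $f$ and trajectory $\gamma$. Since $f$ increases along $\gamma$, the closure of $\gamma$ is a simple arc, and its complement is connected. By Lemma \ref{l:mel}, $\partial_h\Lambda(f)=\int\nabla h\cdot d\m$, where $\m$ is a finite measure on this arc and a non-zero multiple of $w\,n\,d\ell$ with $w>0$. Lemma \ref{l:pot}(2) gives $h\in\Hc_\alpha$ with $\partial_h\Lambda(f)\ne0$. Then $\partial_h\Lambda\neq0$ on a neighbourhood $\U$ of $f$, and Lemma \ref{l:slice} shows that $\U\cap\{\Lambda=0\}$ has probability zero.

For every point of $\mathcal Z$ close enough to the chosen one, the two separatrices are the continuations of $\gamma$. Its function therefore lies in $\U\cap\{\Lambda=0\}$. As $\mathcal Z$ is separable and metrizable, countably many such neighbourhoods cover it. So the functions with a saddle connection are contained in a set of probability zero.
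\end{proof}

\subsection{Proof of Theorem \ref{t:euclid}(2)--(3): existence of an asymptotic law}

\begin{proof}
Suppose that $\Theta$ is a random measure on $\R^2\times\R^2$ whose law is invariant under simultaneous translation of both variables. Summing over the integer translates of $Q$ gives the mass transport identity
\[
\E\,\Theta(Q\times\R^2)=\E\,\Theta(\R^2\times Q).
\]

First send a unit mass from each saddle of $\g_\alpha$ along each of its two ascending separatrices. By tameness these end at local maxima. By Lemma \ref{l:deg} each maximum receives one unit for each Neumann domain of which it is the top. Lemma \ref{l:KR} now gives $\nu_\alpha(\X)=n_\alpha$.

Next send the Lebesgue measure of each Neumann domain to its top. The domains cover the plane except for countably many curves and points, so $\int a\,d\nu_\alpha=1$. This proves (2).

For (3), fix $r>0$. Let $\pi\,\Xi_r(\g_\alpha)$ be the sum of $\Phi(m(D))$ over the domains with $q(D)\in B(1)$ and $\diam W(q(D))<r$. By (2) this variable is integrable. Since all basins are bounded, $\E\Xi_r$ increases to $\int\Phi\,d\nu_\alpha$ as $r\to\infty$. Moreover
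\[
\N(\g_\alpha,\Phi,R)\ge\int_{B(R-r-1)}\Xi_r\big(\g_\alpha(u+\cdot)\big)\,du.
\]
The measure $\sigma_\alpha$ has no atoms, so $\g_\alpha$ is ergodic by the Fomin--Grenander--Maruyama theorem. By Wiener's ergodic theorem the right side, divided by $\pi R^2$, tends a.s.\ to $\E\Xi_r$; see \cite{NS16} for both theorems. Letting $r\to\infty$ we obtain
\[
\liminf_{R\to\infty}\frac{\N(\g_\alpha,\Phi,R)}{\pi R^2}\ge\int\Phi\,d\nu_\alpha\quad\text{a.s.}
\]
By stationarity, $\E\N(\g_\alpha,\Phi,R)\le\pi R^2\int\Phi\,d\nu_\alpha$. The two inequalities together imply convergence in mean.
\end{proof}

\subsection{Proof of Theorem \ref{t:euclid}(4): density and support}

\begin{proof}
Every Neumann domain of a tame function has positive finite area and perimeter, so $a/p\in(0,\infty)$ holds $\nu_\alpha$-a.e.

\emph{Absolute continuity.} Let $D$ be a Neumann domain of a tame function $f$, and let $O$ be the unbounded component of $\R^2\setminus\partial D$. The boundary of $O$ separates $O$ from $D$, so it is infinite and contains an interior point of a separatrix in $\partial D$. Then $O$ lies along one whole side of this separatrix. Near the saddle $s$ at its end, $\partial D$ consists of smooth branches with distinct tangent rays. Hence $O$ contains a circular sector with vertex $s$.

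Lemmas \ref{l:ratio} and \ref{l:pot}(1) now give $h\in\Hc_\alpha$ with $\partial_h\rho\ne0$ on a neighbourhood $\U$ of $f$. Let $N\subset\R$ be a Borel set of measure zero. By Lemma \ref{l:slice},
\[
\Pb(\g_\alpha\in\U,\ \rho(\g_\alpha)\in N)=0.
\]

Label each Neumann domain of a tame function by the ascending separatrix through the first endpoint of its arc in $C\setminus Z$, with $C$ oriented anticlockwise. This identifies the pairs $(f,D)$ with a subset of $C^\infty(\R^2)\times\R^2\times S^1$. By Proposition \ref{p:stab}, in all pairs close to $(f,D)$ the domain is the continuation of $D$. Covering by countably many neighbourhoods as before, we find that a.s.\ no Neumann domain of $\g_\alpha$ has its ratio in $N$. Thus $\nu_\alpha\{a/p\in N\}=0$.

\emph{Support.} We use the separable eigenfunctions, whose Neumann domains are studied in \cite{BET}. For $\beta_1,\beta_2>0$ with $\beta_1^2+\beta_2^2=1$, let
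\[
f(x_1,x_2)=\cos(\beta_1x_1)\cos(\beta_2x_2).
\]
This function is Morse. The lines $x_i\in(\pi/\beta_i)\Z$ are invariant under its flow, and all its saddles have the value $0$. So it is tame.

In the rectangle $(0,\pi/2\beta_1)\times(0,\pi/2\beta_2)$ the flow conserves $\beta_2^2\log\sin(\beta_1x_1)-\beta_1^2\log\sin(\beta_2x_2)$. The separatrix from the upper right corner to the maximum at the origin is therefore the increasing curve
\[
\sin(\beta_2x_2)=\sin(\beta_1x_1)^{\beta_2^2/\beta_1^2}.
\]
Let $\ell$ be its length and $A_+$ the area of the part of the rectangle above it. The Neumann domain containing the open segment from $(0,0)$ to $(0,\pi/\beta_2)$ consists of four reflected copies of that part. Its ratio is $A_+/\ell$, which is continuous in $\beta_1$. Also
\[
\max_i\frac\pi{2\beta_i}\le\ell\le\frac\pi{2\beta_1}+\frac\pi{2\beta_2}.
\]
As $\beta_1\to0$, the proportion of the rectangle above the curve tends to $1$, so $A_+/\ell\to\pi/2$. As $\beta_2\to0$, this proportion tends to $0$, so $A_+/\ell\to0$. Hence every $r\in(0,\pi/2)$ occurs as a ratio.

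The corresponding $f$ lies in the support of the law of $\g_\alpha$. By Proposition \ref{p:stab}, for every $\epsilon>0$ there is a positive probability that $\g_\alpha$ has a Neumann domain with top in $B(1)$ and ratio within $\epsilon$ of $r$. By stationarity, $\nu_\alpha\{|a/p-r|<\epsilon\}>0$.
\end{proof}

\section{Riemannian scenario: local results}

Let $f_T$ be an ensemble of type $\alpha$ and let $\Phi$ be as in Theorem \ref{t:count}. Denote by $\N(f_T,\Phi,x,R)$ the sum of $\Phi(m_T(D))$ over those $D$ for which the closure of $W(q(D))$ lies in the open geodesic ball $B(x,R/T)$. This sum depends only on the restriction of $f_T$ to that ball.

\begin{prop}\label{p:local}
For every $x\in\M$, $R>0$ and $c\ge0$,
\[
\limsup_{T\to\infty}\E\big(c-\N(f_T,\Phi,x,R)\big)_+\le\E\big(c-\N(\g_\alpha,\Phi,R)\big)_+.
\]
\end{prop}

\begin{proof}
Take any sequence $T_n\to\infty$. By \eqref{eq:scaling} the fields $f_{x,T_n}$ converge in law to $\g_\alpha$ in $C^\infty(\R^2)$: the finite-dimensional distributions converge, and the local Sobolev norms have bounded second moments, which gives tightness. By Skorokhod's theorem we may assume that the convergence is almost sure. In the same coordinates the metrics $T_n^2g$ converge locally, with all derivatives, to the Euclidean metric.

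Almost surely $\g_\alpha$ is tame, and $\Phi$ is continuous at the marks of all its Neumann domains, by \eqref{eq:nu} and stationarity. Apply Proposition \ref{p:stab}(2) to each of the finitely many local maxima whose closed basin lies in $B(R)$. Distinct domains have distinct continuations, and for large $n$ these are all counted in $\N(f_{T_n},\Phi,x,R)$. Since $\Phi\ge0$,
\[
\liminf_{n\to\infty}\N(f_{T_n},\Phi,x,R)\ge\N(\g_\alpha,\Phi,R)\quad\text{a.s.}
\]
The variables $(c-\N)_+$ are bounded by $c$, so the claim follows from Fatou's lemma.
\end{proof}

\section{Global results in the Riemannian scenario}

\subsection{Proof of Theorem \ref{t:main} assuming Theorem \ref{t:count}}

\begin{proof}
Put $\mu_\alpha=\nu_\alpha/n_\alpha$. By Theorem \ref{t:euclid}(2), this is a probability measure and $\int a\,d\mu_\alpha=1/n_\alpha$. Theorem \ref{t:count} with $\Phi=1$ gives the asymptotics of $\N(f_T)$. Since $\int\Phi\,d\mu_{f_T}=\N(f_T,\Phi)/\N(f_T)$, it also gives
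\[
\int\Phi\,d\mu_{f_T}\to\int\Phi\,d\mu_\alpha\quad\text{in probability}
\]
for every bounded Borel $\Phi$ that is continuous $\nu_\alpha$-a.e. This proves (1).

The stated properties of $\Psi_\alpha$ follow from Theorem \ref{t:euclid}(4). In particular the indicator of $\{a\le rp\}$ is continuous $\nu_\alpha$-a.e., so $\Psi_{f_T}(r)\to\Psi_\alpha(r)$ in probability for each $r$. The functions $\Psi_{f_T}$ are non-decreasing with values in $[0,1]$, and $\Psi_\alpha$ is a continuous distribution function. Comparing them at finitely many points shows that the convergence is uniform in $r$.
\end{proof}

\subsection{Proof of Theorem \ref{t:count}}

\begin{proof}
Write
\[
Z_T(\Phi)=\frac{\N(f_T,\Phi)}{T^2\Area\M},\qquad\nu(\Phi)=\int\Phi\,d\nu_\alpha.
\]
Fix $R>0$. A domain $D$ contributes to $\N(f_T,\Phi,x,R)$ only if $x\in B(q(D),R/T)$. This ball has area $(1+o(1))\pi R^2/T^2$, uniformly in its centre. Therefore
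\[
Z_T(\Phi)\ge\frac{1-o(1)}{\Area\M}\int_\M\frac{\N(f_T,\Phi,x,R)}{\pi R^2}\,dx,
\]
where the $o(1)$ is deterministic. By the convexity of $t\mapsto t_+$,
\[
\E\big(\nu(\Phi)-Z_T(\Phi)\big)_+\le o(1)+\frac1{\Area\M}\int_\M\E\Big(\nu(\Phi)-\frac{\N(f_T,\Phi,x,R)}{\pi R^2}\Big)_+dx.
\]
The integrand is bounded by $\nu(\Phi)$. So Fatou's lemma and Proposition \ref{p:local} give
\[
\limsup_{T\to\infty}\E\big(\nu(\Phi)-Z_T(\Phi)\big)_+\le\E\Big(\nu(\Phi)-\frac{\N(\g_\alpha,\Phi,R)}{\pi R^2}\Big)_+.
\]
Letting $R\to\infty$ and using Theorem \ref{t:euclid}(3), we obtain
\begin{equation}\label{eq:lower}
\E\big(\nu(\Phi)-Z_T(\Phi)\big)_+\to0.
\end{equation}

It remains to exclude an excess of mass. By Lemmas \ref{l:deg} and \ref{l:KR} and Theorem \ref{t:euclid}(2),
\[
\limsup_{T\to\infty}\E Z_T(1)\le n_\alpha=\nu(1).
\]
Applying \eqref{eq:lower} to $1-\Phi$ gives $\liminf\E Z_T(1-\Phi)\ge\nu(1-\Phi)$. Subtracting, we get $\limsup\E Z_T(\Phi)\le\nu(\Phi)$. Finally,
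\[
\E|Z_T(\Phi)-\nu(\Phi)|=\E Z_T(\Phi)-\nu(\Phi)+2\,\E\big(\nu(\Phi)-Z_T(\Phi)\big)_+,
\]
and the upper limit of the right side is at most $0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:diam}}

\begin{proof}
Work in the metric $T^2g$, put $L=T^\epsilon/8$, and cover $\M$ by $O(T^2)$ balls $B(x,L)$. Apply Proposition \ref{p:long} to each of them, with an exponent larger than $(K+3)/\epsilon$. For large $T$, with probability at least $1-T^{-K}$, every trajectory is contained in one of the balls $B(x,2L)$, and so has diameter at most $4L$. Each point of a Neumann domain is joined to its top by a trajectory. Hence every Neumann domain has diameter at most $8L=T^\epsilon$ in the metric $T^2g$, that is, at most $T^{-1+\epsilon}$ in the metric $g$.
\end{proof}

\end{document}
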